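\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{mainremark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xs}{\mathfrak{X}^{\infty}_{\mu}(M)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}_{\varepsilon}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\flux}{flux}

\begin{document}

\title[Divergence-free star vector fields beyond $C^1$]{Divergence-free star vector fields beyond the $C^1$ topology}
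\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira proved that a divergence-free vector field is Anosov if its singularities and closed orbits are all hyperbolic, robustly in the $C^1$ topology.

We show that, for a smooth vector field, it is enough to test perturbations whose derivative is small for the modulus of continuity $|\log t|^{-\beta}$, for some $\beta<1$. This holds in every dimension $n\geq3$, and the absence of singularities is part of the conclusion. The stability conjecture for smooth divergence-free vector fields follows in the same topologies. We also prove a closing lemma for smooth divergence-free vector fields in a $C^{1+\alpha}$ topology, where $\alpha>0$ depends only on the dimension.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\geq3$ with a smooth volume form $\mu$, and $\mathfrak{X}^r_\mu(M)$ is the space of divergence-free vector fields of class $C^r$. We write $X^t$ for the flow of $X$ and $\Sing(X)$ for its set of zeros. The \emph{critical elements} of $X$ are its zeros and its closed orbits. If $X(x)\neq0$, let $\cN_x=X(x)^\perp$. The \emph{linear Poincar\'e flow} $P^t_X(x):\cN_x\to\cN_{X^t(x)}$ is $DX^t(x)$ followed by the orthogonal projection. We set $\mm(A)=\inf_{|v|=1}|Av|$.

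\begin{definition}
Suppose that $\Sing(X)=\emptyset$. A continuous invariant splitting $\cN=E\oplus F$ is \emph{dominated} if $\|P^\ell_X|_{E_x}\|\leq\frac12\mm(P^\ell_X|_{F_x})$ for some $\ell>0$ and all $x$. The field $X$ is \emph{Anosov} if there is such a splitting with $E$ uniformly contracted and $F$ uniformly expanded.
\end{definition}

A system has the \emph{star property}, for a given topology, if all nearby systems have only hyperbolic critical elements. In the $C^1$ topology this property implies Axiom A for diffeomorphisms, by the work of Ma\~n\'e \cite{Ma} and Hayashi \cite{H1}, and for nonsingular flows, by the work of Gan and Wen \cite{GW}. For divergence-free vector fields the conclusion is stronger. The next result is due to Bessa and Rocha \cite{BR} for $n=3$ and to Ferreira \cite{Fe} for $n\geq4$.

\begin{theorem}\label{ferreira}
If $X\in\mathfrak{X}^1_\mu(M)$ has the star property in $\mathfrak{X}^1_\mu(M)$, then $\Sing(X)=\emptyset$ and $X$ is Anosov.
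\end{theorem}

There are analogues for volume-preserving diffeomorphisms \cite{AC}, for Hamiltonian flows \cite{BRT} and for geodesic flows of surfaces \cite{CM}. All of them use perturbations of the derivative along an orbit, as in Franks' lemma \cite{Fr}, with no control on its modulus of continuity. The corresponding problem in higher regularity contains the conservative $C^r$ stability conjecture.

\begin{conjecture}\label{conj}
For $r>1$, a smooth divergence-free vector field with the star property in the $C^r$ topology is Anosov.
\end{conjecture}

We prove this statement for a scale of topologies lying strictly between $C^1$ and the H\"older ones. For $\beta\geq0$ let
\[
\|Z\|_\beta=\|Z\|_{C^1}+\sup_{x\neq y}\|DZ(x)-DZ(y)\|\,|\log\dist(x,y)|^{\beta},
\]
where the supremum is taken over nearby points in the charts of a fixed finite atlas. The value $\beta=0$ gives the $C^1$ topology, and the topology becomes strictly finer as $\beta$ increases.

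\begin{definition}
A field $X\in\Xs$ is \emph{$\beta$-star} if every $Y\in\Xs$ with $\|Y-X\|_\beta$ small enough has only hyperbolic critical elements. It is \emph{$\beta$-structurally stable} if every such $Y$ is topologically equivalent to $X$.
\end{definition}

\begin{maintheorem}\label{thA}
Let $n\geq3$ and $0\leq\beta<1$. If $X\in\Xs$ is $\beta$-star, then $\Sing(X)=\emptyset$ and $X$ is Anosov.
\end{maintheorem}

For smooth fields, Theorem \ref{ferreira} is the case $\beta=0$. Ferreira also showed that a $C^1$-structurally stable divergence-free field is a limit of Anosov ones, and an argument that it is itself Anosov is outlined in \cite[Section 6]{AC}. We obtain the latter conclusion from a weaker hypothesis.

\begin{maintheorem}\label{thB}
Let $n\geq3$ and $0\leq\beta<1$. A field $X\in\Xs$ is $\beta$-structurally stable if and only if it is Anosov.
\end{maintheorem}

In a H\"older topology, the first obstacle to Conjecture \ref{conj} is the closing lemma, because an open set of fields without critical elements would be a counterexample. The conservative $C^1$ closing lemma is due to Pugh and Robinson \cite{PR}; see also \cite{Ar}. Smooth closing lemmas are known in dimension three, for instance for Reeb flows \cite{Ir} and for geodesible volume-preserving flows \cite{CEP}. The next theorem removes this obstacle in every dimension.

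\begin{maintheorem}\label{thC}
For each $n\geq3$ there is $\alpha=\alpha(n)>0$ with the following property. Given $X\in\Xs$ and a nonempty open set $V\subset M$, there are fields $Y\in\Xs$, arbitrarily $C^{1+\alpha}$-close to $X$, with a closed orbit meeting $V$.
\end{maintheorem}

\begin{maincorollary}\label{cor}
A generic field in the $C^{1+\alpha}$-closure of $\Xs$ has dense closed orbits.
\end{maincorollary}

\begin{mainremark}
We do not prove Conjecture \ref{conj} for any $r>1$, nor Theorem \ref{thA} for $\beta\geq1$. The closed orbits of Theorem \ref{thC} follow orbits which are typical for the volume, while a failure of hyperbolicity may be carried by a very thin set. To reach such a set we use perturbations of $C^1$ size about $1/N$ at scales about $e^{-N}$, and this requires $\beta<1$.
\end{mainremark}

The proof of Theorem \ref{thA} keeps the classical plan and makes each step quantitative. Jumps are spread along an orbit as in Pugh's closing lemma \cite{Pu}. Pseudo-orbits are shortened as in the connecting lemmas of Hayashi \cite{H2} and of Bonatti and Crovisier \cite{BC}. The linear arguments descend from \cite{Ma}, the use of heterodimensional cycles from \cite{H1,GW,AC}, and the obstruction at a singularity is Vivier's \cite{Vi}. Theorem \ref{thC} rests on a different mechanism: the pieces of the closed orbit are chosen at random, and the supports of the perturbation have so little volume that they miss one another.

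Section \ref{sec2} describes the perturbations and collects some linear algebra. Section \ref{sec3} contains the connecting lemma and shows that the index of closed orbits is constant near a $\beta$-star field. Theorems \ref{thA}, \ref{thB} and \ref{thC} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. The last section is independent of Sections \ref{sec3}--\ref{sec5}.

\section{Definitions and auxiliary results}\label{sec2}

Put $d=n-1$. The \emph{index} of a hyperbolic closed orbit is the number of its multipliers outside the unit circle. Since the volume is preserved, it lies between $1$ and $d-1$. The singular values of a matrix are denoted by $\sigma_1\geq\sigma_2\geq\cdots$. The \emph{flux} of a subset of a cross-section is its measure for $i_X\mu$; holonomies preserve it.

The letters $c,C$ denote positive constants which may change from line to line. They may depend on the vector field, uniformly on the compact families that we consider, but not on the large and small parameters. In this section and in Section \ref{sec6}, the constants in exponents depend only on $n$.

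We may assume that $\mu$ is the Riemannian volume. After multiplying $X$ by a constant we may also assume that $\|X\|_{C^1}$ is so small that
\begin{equation}\label{slow}
\dist(x,X^t(x))\geq\tfrac12|t|\,|X(x)|\qquad(|t|\leq4).
\end{equation}
If $\|Z\|_{C^1}\leq\eps$ and $\|Z\|_{C^2}\leq\eps D$ with $D\geq3$, then
\begin{equation}\label{interp}
\|Z\|_\beta\leq C\eps(\log D)^\beta,\qquad \|Z\|_{C^{1+\alpha}}\leq C\eps D^\alpha .
\end{equation}
We use the following part of Robinson's conservative Kupka--Smale theorem \cite{Ro}.

\begin{theorem}\label{KS}
For a dense set of fields in $\Xs$, every zero is nondegenerate and no multiplier of a closed orbit is a root of unity.
\end{theorem}

Let $\Lambda$ be large and let $L\leq\Lambda$ be a positive integer. The segment $X^{[0,L]}(x)$ is \emph{$\Lambda$-tame} if $|X(x)|\geq1/\Lambda$ and $\|DX^t(x)^{\pm1}\|\leq\Lambda$ for $0\leq t\leq L+2$. By variation of constants, the derivatives of these maps $X^t$ up to order five are then at most $\Lambda^C$ on a ball of radius $\Lambda^{-C}$ about $x$.

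Identify $\cN_x$ with $\R^d$ and write $P_t=P^t_X(x)$. Composing the exponential map with a change of the first coordinate, we get a cross-section $\phi$ with $\phi(0)=x$, $D\phi(0)=I$ and $\phi^*(i_X\mu)=|X(x)|\,dy$. Define linear forms $\tau_t$ and a map $\Psi$ by
\[
DX^t(x)y=P_ty+\tau_t(y)X(X^t(x)),\qquad \Psi(t,y)=X^{t-\tau_t(y)}(\phi(y)).
\]
Then $\partial_y\Psi(t,0)=P_t$. With $\omega(t,y)=1-\dot\tau_t(y)$ we have
\begin{equation}\label{chart}
\Psi^*X=\omega^{-1}\partial_t,\qquad \Psi^*\mu=|X(x)|\,\omega\,dt\wedge dy .
\end{equation}
We use this chart for $y\in B=\{|y|<\Lambda^{-k_0}\}$, where $k_0=k_0(n)\geq2$ is large compared with the exponents above. If $U\subset B$ is an open ellipsoid and $\Psi$ is injective on $[0,L]\times\overline U$, we call the image a \emph{box} at $x$, of length $L$ and with \emph{base} $U$. Injectivity holds when no orbit leaving $\phi(\overline U)$ comes back to it before time $L+\frac12$. By \eqref{slow}, returns to $\phi(B)$ take time at least $2$. We often identify $U$ with $\phi(U)$.

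For small $\eps$, let $\cR=\{\exp Q:\tr Q=0,\ \|Q\|\leq\eps\}$. A \emph{move} from $y$ to $y'$ at time $j\in\{0,\dots,L-1\}$ consists of a radius $\varrho$ such that $|P_j(y'-y)|\leq\eps\varrho$ and of a matrix $R\in\cR$ acting on $\cN_{X^j(x)}$. Its \emph{domain} is $\{z:|P_j(z-y)|<\varrho\}$.

\begin{lemma}\label{moves}
Consider finitely many moves in a box, with radii at least $\varrho_0$. Suppose that their domains lie in the base and that moves with the same time have disjoint domains. Then there is $Z\in\Xs$, supported in the union of the sets $\Psi((j,j+1)\times\text{domain})$, such that
\[
\|Z\|_{C^1}\leq C\eps,\qquad\|Z\|_{C^2}\leq\Lambda^C/\varrho_0,
\]
and such that, for each move, the holonomy of $X+Z$ from $\{t=j\}$ to $\{t=j+1\}$ sends $y$ to $y'$ with derivative $P_j^{-1}RP_j$.
\end{lemma}

\begin{proof}
In the coordinate $w=P_j(z-y)/\varrho$, the domain of a move is the unit ball. We cut off a divergence-free field $v$ on this ball by writing $i_v\,dw=d\vartheta$ and multiplying $\vartheta$ by a bump function equal to $1$ on $\{|w|\leq\frac12\}$. Do this for $v=(\log R)w$ and for $v=P_j(y'-y)/\varrho$. Multiply the two fields by fixed bump functions of $t$ with integral one, supported in $(j,j+\frac12)$ and in $(j+\frac12,j+1)$ respectively. Let $u(t,\cdot)$ be the sum over all moves, and put $Z=\Psi_*(\omega^{-1}u)$.

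By \eqref{chart}, $Z$ is divergence-free and the orbits of $X+Z$ solve $\dot y=u(t,y)$. This gives the holonomies. Moreover,
\[
\|DZ\|\leq\|P_t\,\partial_yu\,P_t^{-1}\|+\Lambda^C\big(|u|+|\partial_tu|+\Lambda^{-k_0}\|\partial_yu\|\big).
\]
The first term is at most $C\eps$. The second is at most $\eps\Lambda^{C-k_0}$, because the domains lie in $B$. One more differentiation gives the $C^2$ bound.
\end{proof}

The next lemma replaces Pugh's algebraic lemma. Its proof uses the radial isotropic position of Tyler \cite{Ty} and Forster \cite{Fo}.

\begin{lemma}\label{tyler}
Suppose that $\|P_j^{\pm1}\|\leq e^{CN}$ for $0\leq j<N$. There are a Euclidean norm $|\cdot|_*$, norms $|\cdot|_j$ proportional to $|P_j\cdot|$, and linear maps $S_j$ such that
\[
\sum_{j<N}S_j=I,\qquad |v|_*\leq|v|_j,\qquad |S_jv|_j\leq\frac dN|v|_* .
\]
All these norms are within a factor $e^{CN}$ of $|\cdot|$.
\end{lemma}

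\begin{proof}
Let $g\in SL_d(\R)$ minimize the proper function $\prod_j\|gP_j^{-1}\|_{HS}$, where $HS$ denotes the Hilbert--Schmidt norm. Comparison with $g=I$ gives $\|g^{\pm1}\|\leq e^{CN}$. Put $B_j=gP_j^{-1}/\|gP_j^{-1}\|_{HS}$. The first-order condition at the minimum is $\sum_jB_jB_j^T=\frac NdI$. Take $|v|_*=|gv|$, $|v|_j=|B_j^{-1}gv|$ and $S_j=\frac dNg^{-1}B_jB_j^Tg$. Both inequalities follow from $\|B_j\|\leq1$.
\end{proof}

\begin{lemma}\label{resolvent}
Let $H\in SL_d(\R)$ be such that $RH$ is hyperbolic for every $R\in\cR$. Then $\|(H-z)^{-1}\|\leq C\eps^{-2}$ for $|z|=1$, and the spectral projections of $H$ satisfy
\[
\|H^k\Pi^s\|+\|H^{-k}\Pi^u\|\leq C\eps^{-2}(1-c\eps^2)^k\qquad(k\geq0).
\]
\end{lemma}

\begin{proof}
Suppose that $|v|=1$, $z=e^{i\theta}$ and $|Hv-zv|\leq\eta^2$, with $\eta=c\eps$. After a change of phase, $v=v_1+iv_2$ with $v_1\perp v_2$ and $|v_1|\geq|v_2|$.

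If $|v_2|\geq\eta$, there is a real matrix $R=I+O(\eta)$ with $RHv=zv$. We arrange $\det R=1$ on a complement of the plane spanned by $v_1,v_2$; for $d=2$ this is automatic. If $|v_2|<\eta$, choose $|t|\leq1$ with $\cos\theta+t\sin\theta=\pm1$. Then $w=v_1+tv_2$ satisfies $Hw=\pm w+O(\eta)$, so $RHw=\pm w$ for some $R=I+O(\eta)$ of determinant one. For small $c$, both cases contradict the hypothesis.

The last estimate follows from Cauchy's formula on the circle of radius $1-c\eps^2$, applied to $H$ and to $H^{-1}$.
\end{proof}

\begin{lemma}\label{align}
Given $A_1,\dots,A_k\in GL_d(\R)$ and $0\leq j\leq d$, there are $R_l\in\cR$ such that $\wedge^j(A_kR_k\cdots A_1R_1)$ has spectral radius at least $\prod_l\eps^C\|\wedge^jA_l\|$.
\end{lemma}

\begin{proof}
By Burnside's theorem, finitely many matrices $\wedge^jg$ with $g\in SL_d(\R)$ span all endomorphisms of $\wedge^j\R^d$. Each $g$ is a product of elementary matrices, so it is the value at $1$ of a polynomial curve in $SL_d(\R)$ starting at $I$. Apply Lagrange interpolation at equally spaced nodes in $[0,c\eps]$. We find that every endomorphism of norm one is a linear combination of matrices $\wedge^jR$, $R\in\cR$, with coefficients of total size at most $\eps^{-C}$.

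There are endomorphisms $Q_l$ of rank one and norm one such that
\[
\tr\big((\wedge^jA_k)Q_k\cdots(\wedge^jA_1)Q_1\big)=\prod_l\|\wedge^jA_l\|.
\]
Expand each $Q_l$ as above and choose the term with the largest trace in absolute value.
\end{proof}

\section{Auxiliary lemmas}\label{sec3}

Fix $\beta<1$ and $\kappa>0$ with $(1+\kappa)\beta<1-\kappa$. In this section and the next, $N$ is a large integer and
\[
\eps=N^{-1+\kappa},\qquad\Lambda=\exp(N^{1+\kappa}).
\]
The symbols $O$ and $o$ refer to $N\to\infty$. Thus $e^{CN}=\Lambda^{o(1)}$ and $\log(1/\eps)=o(\eps N)$. Every segment of length $O(N)$ starting in $\{|X|\geq1/\Lambda\}$ is $\Lambda$-tame. By \eqref{interp}, moves with radii at least $\Lambda^{-O(1)}$, made in disjoint boxes, give a field $Z$ with $\|Z\|_\beta=o(1)$.

Consider pairwise disjoint boxes of length $N$, each with the norms of Lemma \ref{tyler}. An \emph{arc} is an orbit segment of $X$ going from a base to a base and meeting no base in between. Let $\Gamma_l$, $l\in\mathbb Z/k$, be arcs from $b_l$ to $a_{l+1}$, where $a_l$ and $b_l$ lie in the same base. Suppose that there are paths $a_l=y_l^0,\dots,y_l^N=b_l$ whose steps are moves as in Lemma \ref{moves}, with radii at least $\Lambda^{-O(1)}$. The arcs are then joined into a closed orbit of $X+Z$, whatever the matrices $R^j_l$ of the moves. We call it a \emph{controlled orbit}. We denote by $A_l$ the derivative of the holonomy of $X$ along $\Gamma_l$, in the coordinates of the bases.

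Put $c_0=1/(600d)$. A \emph{loop} is a closed pseudo-orbit with finitely many jumps, and at least one, possibly of length zero. Each jump must join two points of $\frac12U$, for some base $U$, at $*$-distance at most $c_0$ times the $*$-inradius of $U$. Homotheties of a base are always taken about its center.

\begin{lemma}\label{connect}
Suppose that each base contains a ball of radius $\Lambda^{-O(1)}$, and consider a loop which enters the boxes at most $\Lambda^{O(1)}$ times. The bases can be shrunk by a factor in $[\frac34,1]$ so that the following holds. Cut the loop into arcs at the new bases and give each arc a real weight. Then some of the arcs, with mean weight at least that of all the arcs, form a controlled orbit. The domains of the moves cover a proportion $o(1)$ of each base.
\end{lemma}

\begin{proof}
For $y$ in a shrunken base $U$, let $\delta(y)$ be the $*$-distance from $y$ to $\partial U$. By the pigeonhole principle, we can choose the factor so that the loop misses $\partial U$ and $\delta\geq\Lambda^{-O(1)}$ at the ends of all the arcs. A \emph{passage} is a pair $(a,b)$ formed by the end $a$ of an arc, called its entry point, and the start $b$ of the next arc. It satisfies $|a-b|_*\leq4c_0\delta(a)$.

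Tile each base by Whitney cubes for the norm $|\cdot|_*$, with diameters between $c\,\delta$ and $c_0\delta$. Every $*$-ball with center $y$ and radius $\delta(y)/2$ meets at most $m_0=m_0(d)$ cubes.

To \emph{exchange} two passages $(a,b)$ and $(\tilde a,\tilde b)$ in the same base is to replace them by $(a,\tilde b)$ and $(\tilde a,b)$. This splits the cycle of arcs in two, and we keep a part whose mean weight is at least that of the whole. One of the entry points $a,\tilde a$ disappears, so any sequence of exchanges is finite.

First exchange passages as long as two entry points lie in the same cube. Afterwards $|a-b|_*\leq6c_0\delta(a)$ for each passage. Join $a$ to $b$ by the path with steps $y^{j+1}-y^j=S_j(b-a)$. Its $j$th step has length at most $\delta(a)/(100N)$ in the norm $|\cdot|_j$, hence also in $|\cdot|_*$.

Now let $c_1=1/(200dm_0)$. As long as two paths have a difference $g=\tilde y^j-y^j$ with $|g|_*\leq c_1\delta(y^j)$, exchange the two passages. The new path uses the steps of one old path before time $j$ and those of the other from time $j$ on, with $\pm S_mg$ added to the $m$th step for every $m$. So each new step is an old one, displaced by at most $d|g|_*$, with its length changed by at most $d|g|_*/N$.

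We claim that a step is modified at most $m_0$ times. More precisely, let $a$ be the entry point of the path to which it first belonged. We show that after $k$ modifications we have $k\leq m_0$, the step starts within $(\frac1{100}+2dc_1k)\delta(a)$ of $a$, and its length is at most $1/N$ times this number. Assume this for all steps before some exchange. Then each step has length at most $\delta/(49N)$, where $\delta$ is evaluated at its starting point. Hence each path has $*$-length at most $\delta(y)/40$ for any of its points $y$. If the exchange modifies our step, both paths involved therefore lie within $\delta(a)/2$ of $a$. So $|g|_*\leq2c_1\delta(a)$, and an entry point in this ball disappears. The ball contained at most $m_0$ entry points, which proves the claim.

When no exchange is possible, distinct paths in a base satisfy $|y^j-\tilde y^j|_*>c_1\max(\delta(y^j),\delta(\tilde y^j))$ for all $j$. Give the $j$th step the domain $\{z:|z-y^j|_j<N^{-\kappa}\delta(y^j)\}$. For each $j$ these domains are disjoint and lie in the base. The steps are moves because $\eps N^{-\kappa}=1/N$. Finally, the domains of a path cover at most $CN^{-\kappa(d-1)}$ times the volume of the cube of its entry point, and these cubes are distinct.
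\end{proof}

\begin{remark}\label{kac}
Given one box, let $Q$ be the $*$-ball concentric with its base $U$ whose radius is $c_0/2$ times the $*$-inradius of $U$. Any return from $Q$ to $Q$ is a loop. Since the volume is preserved, the mean return time to $Q$ is at most $\mu(M)/\flux(Q)$. So every box whose base contains a ball of radius $\Lambda^{-O(1)}$ carries a controlled orbit. If $U$ is a $*$-ball, we can take its period to be at most $C/\flux(U)$.
\end{remark}

\begin{remark}\label{open}
The proof also applies if one of the arcs consists of a positive semi-orbit and a negative semi-orbit. Giving it weight $1$, and the other arcs weight $0$, we obtain an orbit of $X+Z$ which connects the tails of the two semi-orbits.
\end{remark}

The next lemma says where boxes exist. Given a fixed $K\geq2$, let $\cP$ be the union of the closed orbits of period at most $(K+1)N$. We take $K=2$ unless another value is specified.

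\begin{lemma}\label{short}
If $X$ is $\beta$-star and $N$ is large, then:
\begin{enumerate}
\item[(a)] $\cP$ consists of at most $\Lambda^{o(1)}$ orbits, at distance at least $\Lambda^{-o(1)}$ from one another and from $\Sing(X)$. Lemma \ref{resolvent} applies to the derivative of the Poincar\'e map at every point of $\cP$.
\item[(b)] For $x\in M$ and $1\leq t\leq KN$,
\[
\dist(x,X^t(x))\geq\Lambda^{-o(1)}\min\{1,\dist(x,\cP\cup\Sing(X))\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\leq t\leq(K+1)N$. In a chart centered at a zero with linear part $A$, we have $X^t(x)-x=(e^{tA}-I)x+O(e^{CN}|x|^2)$. As $A$ is hyperbolic, $(e^{tA}-I)^{-1}$ is bounded for $t\geq1$. So, for a large $C_1$, the set $\{|X|<e^{-C_1N}\}$ misses $\cP$, and (b) holds on it.

Outside this set we use charts with tameness constant $e^{CN}$. Put $\theta=\exp(-N^{1+\kappa/2})$ and $J=\lceil\log^2N\rceil$, so that $\theta^{J+1}=\Lambda^{-o(1)}$. We may assume that $\dist(x,X^t(x))\leq\theta^{J+1}$. For $1\leq j\leq J$, let $T_j\in[2,t+o(1)]$ be the first return time of $x$ to $D_j=\phi(\{|y|\leq\theta^j\})$.

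Suppose that $j\geq2$ and $T_{j+1}>T_j$. Comparing the orbits of $x$ and $X^{T_j}(x)$ shows that $x$ returns to $D_{j-1}$ at time $T_{j+1}-T_j+o(1)$. Hence $T_{j+1}\geq\frac32T_{j-1}$. This cannot hold for all $j$, so $T_j=T_{j+1}$ for some $j<J$.

Let $h$ be the holonomy along this return and let $H=Dh(0)$. In the box of length one with base $D_j$, a move from $h(0)$ to $0$ of radius $\theta^j/2$ closes the orbit. Its matrix is arbitrary in $\cR$, so Lemma \ref{resolvent} applies to $H$. As $\|D^2h\|\leq e^{CN}$, the map $h$ has a fixed point $p$ with $|p|\leq C\eps^{-2}\theta^{j+1}$. The closed orbit of $p$ meets $\frac12D_j$ only at $p$, and the points of $D_J$ follow it within $e^{CN}\theta^{j+1}$ up to time $(K+2)N$. So every return from $D_J$ to $D_J$ up to that time is given by an iterate $h^m$. The identity
\[
(H^m-I)^{-1}=\frac1m\sum_{z^m=1}z(H-z)^{-1}
\]
shows that $\|(H^m-I)^{-1}\|\leq C\eps^{-2}$. Therefore
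\[
|h^m(y)-y|\geq c\eps^2|y-p|\qquad(y\in D_J).
\]
Taking $y=0$ gives (b). If $x\in\cP$, the inequality shows that $p=0$ and that no other orbit of $\cP$ meets $D_J$. This gives (a).
\end{proof}

We call a point \emph{free} if its distance to $\cP\cup\Sing(X)$ is at least $\Lambda^{-1/2}$. By (b), there is a box of length $N$ with base $B$ at each free point. By (a), the points which are not free have volume at most $\Lambda^{-d/2+o(1)}$.

\begin{lemma}\label{controlled}
Let $X$ be $\beta$-star, and consider a controlled orbit with $k$ arcs. Its index $i$ does not depend on the matrices $R_l^j$, and:
\begin{enumerate}
\item[(a)] $\sum_l\log\sigma_i(A_l)\geq ckN^\kappa$ and $\sum_l\log\sigma_{i+1}(A_l)\leq-ckN^\kappa$.
\item[(b)] For each box that it crosses, there is a splitting $\R^d=E\oplus F$ with $\dim F=i$ and the following properties. The angle between $P_jE$ and $P_jF$ is at least $c\eps^2$ for $0\leq j<N$. For integers $0\leq s<t<N$, the map $A=P_tP_s^{-1}$ satisfies
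\[
\|A|_{P_sE}\|\leq\eps^{-C}e^{-c\eps(t-s)}\,\mm(A|_{P_sF}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit is hyperbolic for all choices of the matrices, and $\cR$ is connected. So the index is constant. Given the stable bundle, call \emph{weakening} the matrix which multiplies the stable space by $e^{\lambda/(d-i)}$ and its orthogonal complement by $e^{-\lambda/i}$, where $0\leq\lambda\leq\eps$. Weakenings preserve the stable bundle and act as scalars on it and on the quotient.

(a) Fix any matrices $R_l^0$, and let $H=A_kR_k^0\cdots A_1R_1^0$. Insert weakenings at all times $j\geq1$ and let $\lambda$ grow from $0$ to $\eps$. No multiplier reaches the unit circle. Hence each eigenvalue $z$ of $H$ satisfies $|\log|z||\geq ck\eps N$. The spectral radius of $\wedge^iH$ thus exceeds those of $\wedge^{i\pm1}H$ by a factor $e^{ck\eps N}$, and it is at most $\prod_lC\|\wedge^iA_l\|$. Now choose the $R_l^0$ by Lemma \ref{align}, once with $j=i-1$ and once with $j=i+1$. Since $\|\wedge^jA\|=\sigma_1(A)\cdots\sigma_j(A)$ and $\log(1/\eps)=o(\eps N)$, we get (a).

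(b) Take the stable and unstable spaces along one passage, with all matrices equal to $I$. Lemma \ref{resolvent} bounds the angles. Insert weakenings with $\lambda=\eps$ at the times strictly between $s$ and $t$. Let $A'$ be the new transition from $s$ to $t$, let $H$ be the new return matrix at time $s$, and let $F'$ be its unstable space.

Take $\Gamma:F'\to P_sE$ with $\|\Gamma\|\leq\eps^8$. By Lemma \ref{resolvent}, the unipotent matrix $R=I+(\Gamma-H\Gamma H^{-1})\Pi^u$ belongs to $\cR$. The unstable space of $RH$ is the graph of $\Gamma$. If we use $R$ at time $s$, the unstable space at time $t$ becomes the graph of $A'\Gamma A'^{-1}$ over $A'F'$. The matrix at time $t$ is still arbitrary, so Lemma \ref{resolvent} gives $\|A'\Gamma A'^{-1}\|\leq C\eps^{-2}$. Maximizing over $\Gamma$, we get
\[
\|A'|_{P_sE}\|\leq C\eps^{-10}\,\mm(A'|_{F'}).
\]
The left side is at least $e^{c\eps(t-s-1)}\|A|_{P_sE}\|$. Passing to the quotient by the stable space and using the angle bounds, we also have $\mm(A'|_{F'})\leq C\eps^{-4}\mm(A|_{P_sF})$.
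\end{proof}

We now compare the indices of different closed orbits.

\begin{lemma}\label{nocycle}
Let $p,q$ be closed orbits of a $\beta$-star field. If $W^u(p)$ meets $W^s(q)$ and $W^u(q)$ meets $W^s(p)$, then $p$ and $q$ have the same index.
\end{lemma}

\begin{proof}
Let $\chi_1\geq\dots\geq\chi_d$ be the logarithms of the moduli of the multipliers. If the indices differ, then $\chi_j(p)\chi_j(q)<0$ for some $j$. Take $k=N^2$ and a positive integer $k'$ with $|k\chi_j(p)+k'\chi_j(q)|\leq C$.

Fix a point on each of two heteroclinic orbits forming the cycle. These orbits do not return near the two points, so there are disjoint boxes of length $N$ and base $B$ at them. By shadowing near $p$, there is an arc from one base to the other which winds $k$ times around $p$ and follows the cycle within $Ce^{-ck}$. There is a similar arc back, winding $k'$ times around $q$. The ends of the arcs are within $e^{-cN^2}$ of the centers of the bases, and each box is crossed once. So the two arcs form a controlled orbit.

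Let $H$ be the derivative of the Poincar\'e map at $p$. Up to bounded factors, $A_1$ is a product of $k$ derivatives of this map. Given any $C'$, all of them are within $k^{-C'}$ of $H$, except $O(\log k)$ at each end. After division by its spectral radius, $\wedge^mH$ has its first $k$ powers of norm between $1$ and $k^C$. For large $C'$, the errors therefore change the normalized product of the middle factors by $o(1)$. This holds for every $m$, so
\[
\log\sigma_j(A_1)=k\chi_j(p)+O(\log N).
\]
In the same way $\log\sigma_j(A_2)=k'\chi_j(q)+O(\log N)$. The sum is $O(\log N)$, whereas its absolute value is at least $cN^\kappa$ by Lemma \ref{controlled}(a).
\end{proof}

\begin{lemma}\label{sameindex}
All closed orbits of a $\beta$-star field $X$ have the same index.
\end{lemma}

\begin{proof}
We may assume that $n\geq4$. Let $p\neq q$ be closed orbits, and let $\Gamma$ be the union of $p$, $q$ and possibly one orbit from $q$ to $p$. We shall make $W^u(p)$ meet $W^s(q)$ by an arbitrarily small perturbation which vanishes near $\Gamma$. Being $\beta$-star is an open property, so two applications of this fact and Lemma \ref{nocycle} finish the proof.

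Assume that $W^u(p)\cap W^s(q)=\emptyset$, and fix $z^-\in W^u(p)\setminus p$ and $z^+\in W^s(q)\setminus q$. Join them by an embedded curve $\zeta_0:[0,1]\to M\setminus(\Gamma\cup\Sing(X))$ which is nowhere tangent to $X$. Trivialize $TM$ along $\zeta_0$ and put
\[
\zeta(s)=\exp_{\zeta_0(s)}\big(s(1-s)(\xi+s\xi')\big),
\]
where $\xi,\xi'$ are independent and uniform in a small fixed ball. For some fixed $t_*\in(0,1)$,
\begin{equation}\label{ribbon}
\dist(X^t(\zeta(s)),\zeta(s'))\geq c(|t|+|s-s'|)\qquad(|t|\leq t_*).
\end{equation}
Let $m_1$ be a large integer depending on $X$ and $\zeta_0$, and take $K=6m_1$. We claim that, with probability tending to one:
\begin{enumerate}
\item[(i)] $\zeta$ is at distance at least $\Lambda^{-1}$ from $\cP$;
\item[(ii)] $\dist(X^t(\zeta(s)),\zeta(s'))\geq\Lambda^{-7n}$ for $t_*\leq|t|\leq KN$, unless one of $s,s'$ is within $\Lambda^{-3}$ of $0$ and the other is within $\Lambda^{-3}$ of $1$.
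\end{enumerate}

The negative semi-orbit of $z^-$ does not return near $z^-$, so $\dist(z^-,\cP)\geq e^{-CN}$. The same holds for $z^+$. This proves (i) for $s$ within $\Lambda^{-1/n}$ of an end. For the other values of $s$, the law of $\zeta(s)$ has density at most $C\Lambda$. The $C\Lambda^{-1}$-neighborhood of $\cP$ has volume at most $\Lambda^{1-n+o(1)}$. Summing over a $\Lambda^{-1}$-net of values of $s$, we see that (i) fails with probability at most $\Lambda^{3-n+o(1)}$.

If $|s-s'|\leq\Lambda^{-3}$, then (ii) follows from (i), Lemma \ref{short}(b) and \eqref{slow}. In the remaining cases, the pair $(\xi+s\xi',\xi+s'\xi')$ has density at most $C\Lambda^{3n}$, and one of $s,s'$ is at distance at least $\Lambda^{-3}$ from the ends. As $X^t$ preserves the volume, the distance in (ii) is then less than $2\Lambda^{-7n}$ with probability at most $C\Lambda^{6n-7n^2}$. It is enough to test $\Lambda^{21n+o(1)}$ triples $(s,s',t)$. Since $27n<7n^2$, the claim follows.

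Fix such a curve and let $r=\Lambda^{-7n-k_0}$. Choose equally spaced parameters $s_j$, with spacing comparable to $r$, such that the points $x_j=\zeta(s_j)$ are $r/10$-dense in the curve. Put $t_j=\mp2N(1+(j\bmod m_1))$, with the minus sign when $s_j\leq\frac12$. At $X^{t_j}(x_j)$, take length $N$ and, as base, the image of the ball of radius $r$ under $P_X^{t_j}(x_j)$.

These data define pairwise disjoint boxes. Indeed, an intersection of the $j$th and the $j'$th gives $\dist(X^t(x_j),x_{j'})\leq Ce^{C|t|}r$ for some $t$ within $N+2$ of $t_j-t_{j'}$. The exceptional case of (ii) cannot occur. In that case the two sets lie within $\Lambda^{-2}$ of the negative semi-orbit of $z^-$ and of the positive semi-orbit of $z^+$, whose closures are disjoint. So $|t|<t_*$. Then $t_j=t_{j'}$, and \eqref{ribbon} gives $|j-j'|<m_1$. Hence $j=j'$. The same argument shows that each chart is injective. The boxes are at distance at least $e^{-CN}$ from the invariant set $\Gamma$.

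Cover the curve by a chain of $\Lambda^{O(1)}$ balls of radius $r/\Lambda$ centered on it. Since $X^{KN}$ preserves the volume, each ball contains both ends of an orbit segment of duration between $KN$ and $\Lambda^{O(1)}$. Concatenate the negative semi-orbit of $z^-$, these segments, and the positive semi-orbit of $z^+$. Each jump occurs within $r/5$ of some $x_j$. Slide it along the flow, for time $t_j+o(1)$, to the base of the $j$th box. There it has size at most $e^{CN}r/\Lambda$. Lemma \ref{connect} and Remark \ref{open} now give the connection.
\end{proof}

We do not yet know that $X$ itself has a closed orbit, so different perturbations of $X$ could still have different indices. The next lemma excludes this.

\begin{lemma}\label{index}
Let $\cU$ be a small $\|\cdot\|_\beta$-ball of $\beta$-star fields. All closed orbits of all fields in $\cU$ have the same index.
\end{lemma}

\begin{proof}
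Let $Y_0,Y_1\in\cU$ have closed orbits, and let $Y_s$ be the segment between them. Fix a small $\eta>0$ such that the $2\eta$-neighborhood of the segment lies in $\cU$. Put $v=\Lambda^{-d(k_0+2)}$. A \emph{thin closing} of $Y=Y_s$ is a field $Z$ with $\|Z\|_\beta<\eta$, together with a closed orbit $\gamma$ of $Y+Z$, such that:
\begin{itemize}
\item the period of $\gamma$ is less than $C_2/v$;
\item $Z$ is supported in $Y^{(-1,N+1)}(S)$, where $S$ is a relatively compact open subset of a cross-section, with diameter less than $\Lambda^{-1}$ and flux less than $\eta^2v$.
\end{itemize}
Apply Lemma \ref{connect} and Remark \ref{kac} to a $*$-ball of flux $v$ at a free point where $|Y|\geq c$. For a suitable $C_2$ independent of $\eta$, and for large $N$, this gives a thin closing of every $Y_s$. A thin closing persists when $s$ varies slightly.

We claim that two thin closings $(Z_1,\gamma_1)$ and $(Z_2,\gamma_2)$ of $Y$ have the same index. Let $r=\Lambda^{-k_0}$. By Fubini's theorem and Markov's inequality, there is a free point $x$ with $|Y(x)|\geq c$ and with two more properties. The segment $Y^{[-3N,3N]}(x)$ is at distance at least $\Lambda^{-1}$ from $S_1\cup S_2$, and $\gamma_1\cup\gamma_2$ spends time at most $Cr^n/v$ within $2r$ of $x$.

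The box at $x$ with base $B$ misses the supports of $Z_1$ and $Z_2$, and $\gamma_1\cup\gamma_2$ crosses $B$ at most $Cr^d/v$ times. On the other hand, $B$ contains at least $cr^d/(\eta v)$ disjoint $*$-balls of flux $\eta v$. If $\eta$ is small, one of them is the base of a box which misses $\gamma_1\cup\gamma_2$.

The corresponding ball $Q$ of Remark \ref{kac} has flux $c\eta v$. The points of $Q$ which meet $S_1\cup S_2$ before returning to $Q$ have flux at most $2\eta^2v$. So some return of duration at most $\Lambda^{O(1)}$ avoids $S_1\cup S_2$, and hence avoids both supports. Lemma \ref{connect} turns it into a closed orbit $\gamma_3$ of a field $Y+Z_3$. For $m=1,2$, the field $Y+Z_m+Z_3\in\cU$ has both $\gamma_m$ and $\gamma_3$ as closed orbits. The claim follows from Lemma \ref{sameindex}.

The index of the thin closings of $Y_s$ is therefore locally constant in $s$, hence constant. For large $N$, the thin closings of $Y_0$ and $Y_1$ constructed above are so small that the given closed orbits persist. We conclude by Lemma \ref{sameindex}.
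\end{proof}

\section{Proof of Theorem \ref{thA}}\label{sec4}

Let $X$ be $\beta$-star, and let $i$ be the index given by Lemma \ref{index} on a ball about $X$. For large $N$, every controlled orbit has index $i$.

\begin{lemma}\label{dom}
The field $X$ has no zeros, and there is a dominated splitting $\cN=E\oplus F$ over $M$ with $\dim F=i$.
\end{lemma}

\begin{proof}
For a linear map $A$ with $\sigma_i>\sigma_{i+1}$, let $S(A)$ be the span of its $d-i$ most contracted singular directions, and let $U(A)=A(S(A)^\perp)$. Put $\ell=\lfloor N/3\rfloor$. For a free point $x$, let $A=P^\ell_X(x)$ and $A'=P_X^\ell(X^\ell(x))$.

Apply Lemma \ref{controlled}(b) to a controlled orbit through the box at $x$, and put $\eta=\eps^{-C}e^{-c\eps\ell}$. The min-max characterization of singular values gives $\sigma_{i+1}/\sigma_i\leq\eta$ for $A$ and $A'$. Also, $P_\ell E$ is within $C\eta$ of $S(A')$ and $P_\ell F$ is within $C\eta$ of $U(A)$. Since $\eta$ is smaller than any power of $\eps$,
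\begin{equation}\label{cone}
\frac{\sigma_{i+1}(A)}{\sigma_i(A)},\ \frac{\sigma_{i+1}(A')}{\sigma_i(A')}\leq C\eta,\qquad \angle(U(A),S(A'))\geq c\eps^2 .
\end{equation}
These inequalities survive, with other constants, if $A$ and $A'$ are changed by $\Lambda^{-c}$.

Suppose that \eqref{cone} holds at every point for a continuous linear cocycle over a compact space. The cone of vectors making an angle at least $c\eps^2/2$ with $S(A)$ is sent by $A$ within angle $C\eta\eps^{-2}$ of $U(A)$, hence strictly inside the next cone. By the usual cone criterion, the cocycle has a dominated splitting $E\oplus F$ with $\dim F=i$.

Assume that $X$ has a zero $z$, with linear part $D$. The linear Poincar\'e flow of $e^{tD}$ is a cocycle over the unit sphere of $T_zM$. For each unit vector $v$, the point $\exp_z(2\Lambda^{-1/2}v)$ is free. Up to time $N$, its linear Poincar\'e flow is $\Lambda^{-1/3}$-close to the cocycle at $v$. So the cocycle has a dominated splitting $E\oplus F$, with both bundles nonzero.

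This is impossible, as in \cite{Vi}. Let $\lambda^+$ and $\lambda^-$ be the largest and the smallest real parts of the eigenvalues of $D$. Take a unit vector $v=v^++v^-$, with $v^\pm\neq0$ in the corresponding generalized eigenspaces. The projections of $v^+$ and $-v^-$ to $v^\perp$ are the same vector $w\neq0$. Its forward exponent is $\lambda^-$, the least possible one. A vector outside $E$ grows exponentially faster than the vectors of $E$, so $w\in E$. Reversing time gives $w\in F$, a contradiction.

Thus $\Sing(X)=\emptyset$. By the volume estimate following Lemma \ref{short}, every point is within $\Lambda^{-1/4}$ of a free point. So \eqref{cone} holds on all of $M$.
\end{proof}

It remains to show that $F$ is uniformly expanded; the same argument for $-X$ then shows that $E$ is uniformly contracted. By domination,
\begin{equation}\label{compare}
c\,\sigma_i(P^t_X(x))\leq\mm(P_X^t|_{F_x})\leq\sigma_i(P^t_X(x))\qquad(t\geq0).
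\end{equation}
Suppose that $F$ is not uniformly expanded. By compactness, there are $x\in M$ and a unit vector $v\in F_x$ such that
\[
f(t):=-\log|P^t_X(x)v|\geq-1\qquad\text{for all }t\geq0 .
\]
Call an integer $t\geq0$ free if $X^t(x)$ is free. We claim that, if there is no free time strictly between the integers $0\leq s<t$, then
\begin{equation}\label{stretch}
f(t)\leq f(s)+\log\Lambda-(t-s)/N^4 .
\end{equation}

This is clear for $t=s+1$. Otherwise, by Lemma \ref{short}(a), the segment stays within $C\Lambda^{-1/2}$ of a single orbit of $\cP$. This orbit has index $i$; let $H$ be its return matrix. Up to two factors bounded by $e^{CN}$ together with their inverses, the linear Poincar\'e flow along the segment is a product of $k\geq(t-s)/(CN)-2$ matrices within $\Lambda^{-1/3}$ of $H$. By Lemma \ref{resolvent}, there is an adapted norm, with distortion at most $\eps^{-C}$, in which these matrices preserve the unstable cone of $H$ and expand it by $1+c\eps^2$. So their product has $\sigma_i\geq\eps^C(1+c\eps^2)^k$. Now \eqref{stretch} follows from \eqref{compare}. In particular, there are infinitely many free times.

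Partition $M$ into $m=\Lambda^{O(1)}$ cells of diameter at most $\Lambda^{-k_0-1}$. Follow the free times until the first one, $t$, for which some earlier free time $s$ satisfies
\[
X^s(x)\text{ and }X^t(x)\text{ lie in the same cell},\qquad f(t)\geq f(s)-1 .
\]
Until then, $f$ drops by more than $1$ between successive free visits to a cell. So the running maximum of $f$ over the free times can increase only at a first visit to a cell, and then by at most $\log\Lambda$. Hence $f\leq m\log\Lambda$ at these times, and each cell receives at most $m\log\Lambda+2$ free visits. Therefore $t$ exists and is preceded by at most $\Lambda^{O(1)}$ free times. Summing \eqref{stretch} gives $t\leq\Lambda^{O(1)}$.

After changing $t$ by $o(1)$, the segment $X^{[s,t]}(x)$ is a loop for the box at $X^s(x)$ with base $B$. Along it, $\mm(P_X^{t-s}|_F)\leq C$. Since $\mm$ is supermultiplicative, \eqref{compare} shows that the mean of $\log\sigma_i(A_l)$ over its arcs is at most $C$. Apply Lemma \ref{connect} with the weights $-\log\sigma_i(A_l)$. We get a controlled orbit on which this mean is still at most $C$. For large $N$ this contradicts Lemma \ref{controlled}(a). Hence $X$ is Anosov.\qed

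\section{Proof of Theorem \ref{thB}}\label{sec5}

Anosov flows are $C^1$-structurally stable. Conversely, let $\cU$ be a $\|\cdot\|_\beta$-ball about $X$ whose elements are topologically equivalent to $X$. By Theorem \ref{KS}, one of them has finitely many zeros and at most countably many closed orbits. So all of them do. By Theorem \ref{thA}, it suffices to show that no $Y\in\cU$ has a nonhyperbolic critical element.

Cutting off at radius $\varrho$ a divergence-free field which vanishes to second order, as in Lemma \ref{moves}, produces a field of $C^1$ norm $O(\varrho)$ and bounded $C^2$ norm. By \eqref{interp}, it is small for $\|\cdot\|_\beta$. We can thus make $Y$ linear near a zero, in a volume-preserving chart, without leaving $\cU$. If the zero is not hyperbolic, we get a segment of zeros or uncountably many closed orbits, a contradiction.

Suppose that $Y$ has a nonhyperbolic closed orbit. After a small move in a box of length one, we may assume that one of its multipliers is a root of unity. Let $h$ be its Poincar\'e map and put $g=h^{-1}\circ Dh(0)$. The isotopy $g_s(y)=g(sy)/s$, from the identity to $g$, is generated by divergence-free fields vanishing to second order. Cut them off and insert them in the box. The new field lies in $\cU$, and its Poincar\'e map equals $Dh(0)$ near $0$. So it has uncountably many closed orbits, again a contradiction.\qed

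\section{Proof of Theorem \ref{thC}}\label{sec6}

The parameters now have different values. The number $\eps$ is small and $G=\eps^{-k_1}$, where $k_1=k_1(n)$ is chosen at the end. We shall create a closed orbit through $V$ by moves with radii at least $\eps^C$, along an $\eps^{-C}$-tame segment. By Lemma \ref{moves} and \eqref{interp}, the perturbation then has $C^{1+\alpha}$ norm at most $C\eps^{1-C\alpha}$, and the theorem follows.

By Theorem \ref{KS}, we may assume that the zeros of $X$ are nondegenerate. The points whose orbits meet $\{|X|\leq1/G\}$ during $[0,G+4]$ then have volume at most $CG^{1-n}$. Choose $x$ outside this set, in a fixed closed ball contained in $V$.

Put $\hat P_j=P_j/|\det P_j|^{1/d}$. Let $L\leq G+1$ be the least integer such that $\sum_{j<L}\|\hat P_j^{-1}\|^2\geq G$. We have
\[
|\det P_t|=\frac{|X(x)|}{|X(X^t(x))|},\qquad \|\dot\tau_t\|\leq\frac{C\|P_t\|}{|X(X^t(x))|}.
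\]
It follows that $X^{[0,L]}(x)$ is $\Lambda$-tame with $\Lambda=G^C$.

\begin{lemma}\label{newman}
Either a single move of radius at least $\Lambda^{-C}$, in a box of length one at $x$, creates a closed orbit through $V$, or there is a box of length $L$ at $x$ whose base is a ball of radius $\Lambda^{-C}$.
\end{lemma}

\begin{proof}
Let $\eta=\Lambda^{-K}$, with $K=K(n)$ large, and let $r=\eta^{10}$. Let $\mathcal T$ be the set of times $t\in(0,L+1]$ at which the orbit of $x$ meets $\phi(\{|y|<\Lambda^2r\})$, and let $h_t$ be the corresponding holonomies. They give all returns of the disc $\{|y|<r\}$ to itself before time $L+\frac12$. On this disc, $h_t$ is within $\Lambda^Cr^2$ of its affine part. Put
\[
\nu(t)=|h_t(0)|/r+\|Dh_t(0)-I\| .
\]
If $\nu(t)\geq\eta^4$, then $|h_t(y)-y|\geq r\eta\,\nu(t)$ outside a proportion $C\eta$ of $\{|y|<r/2\}$. Since $\#\mathcal T\leq\Lambda$, some point $y_0$ of this disc satisfies all these inequalities. If $\nu\geq\eta^4$ on all of $\mathcal T$, the ball of radius $r\eta^6$ about $y_0$ is the base of a box of length $L$.

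Otherwise choose $t_*$ with $\nu(t_*)<\eta^4$, and let $s$ be the least element of $\mathcal T$ with $\nu(s)\leq\eta$. We show that $\nu(s)\leq3\eta^4$ by Euclid's algorithm. If $t>t'$ and $\nu(t),\nu(t')\leq\eta^{1/2}$, then $h_t=h_{t'}\circ h_{t''}$ for some $t''\in\mathcal T$, where
\[
|t''-(t-t')|\leq\Lambda^Cr,\qquad \nu(t'')\leq(1+C\eta^{1/2})(\nu(t)+\nu(t'))+\Lambda^Cr .
\]
Start from the pair $(t_*,s)$, and replace the larger time by $t''$ until the two times agree. There are at most $2\Lambda$ steps. Each step multiplies $t\nu(t')+t'\nu(t)$ by at most $1+C\eta^{1/2}$ and adds at most $\Lambda^Cr$. So all values of $\nu$ that occur are at most $C\Lambda\eta$, and the algorithm can be completed.

It ends at a time $t_0\leq s$ such that $h_{t_*}=h_{t_0}^m$ with $1\leq m\leq\Lambda$. As $m\nu(t_0)$ is small, $\nu(t_*)\geq\frac12m\nu(t_0)-\Lambda^Cr$. Hence $\nu(t_0)\leq3\eta^4$, and $t_0=s$ by the choice of $s$.

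Thus $|h_s(y_0)-y_0|\leq4r\eta^4$, while the earlier returns of $y_0$ are at distance at least $r\eta^2$ from $y_0$. A move from $h_s(y_0)$ to $y_0$ of radius $r\eta^2/2$ closes the orbit.
\end{proof}

We may assume that the second alternative holds. In place of Lemma \ref{tyler} we use the controllability Gramian $W=\sum_{j<L}\hat P_j^{-1}\hat P_j^{-T}$. Since $W\geq I$ and $\tr W\geq G$, we have $\det W\geq G/d$. Put
\[
|v|_*=|W^{-1/2}v|,\qquad \varrho_j=\|W^{-1/2}\hat P_j^{-1}\|,
\]
\[
|v|_j=|\hat P_jv|/\varrho_j,\qquad S_j=\hat P_j^{-1}\hat P_j^{-T}W^{-1}.
\]
The maps $S_j$ are symmetric and nonnegative for the norm $|\cdot|_*$, and their sum is $I$. Moreover,
\[
\Lambda^{-C}\leq\varrho_j\leq1,\qquad\sum_j\varrho_j^2\leq d,\qquad |v|_*\leq|v|_j,\qquad|S_jv|_j\leq|v|_* .
\]
Shrink the base to a $*$-ball $U$ of radius at least $\Lambda^{-C}$. By a translation and a homothety, regard $U$ as the unit $*$-ball, and normalize Lebesgue measure so that $|U|=1$. The unit balls $E_j$ of the norms $|\cdot|_j$ then satisfy
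\begin{equation}\label{thin}
\sum_{j<L}|E_j|=(\det W)^{-1/2}\sum_{j<L}\varrho_j^d\leq CG^{-1/2}.
\end{equation}

Let $w=\eps^{d+1}$. Remove from $U$ the layer $\{|y|_*>1-w\}$, and divide the rest into $m\leq\eps^{-C}$ cells. One cell is $Q_0=\{|y|_*<\eps/10\}$, and the others have $*$-diameter at most $\eps w/10$. The first return map $\Phi:U\to U$ is defined almost everywhere, is injective, and preserves the measure. Call an ordered pair of cells $(Q,Q')$ \emph{heavy} if $|Q\cap\Phi^{-1}Q'|\geq w/m^2$.

The points $y$ such that $(y,\Phi(y))$ lies in no heavy pair have measure at most $(2d+1)w<|Q_0|$. The $\Phi$-orbits of distinct points of $Q_0$ are disjoint until they return to $Q_0$. So one of them returns without meeting this exceptional set. Hence there is a cycle of heavy pairs, and therefore one of length at most $m$. Running through it three times, we get cells $Q'_l$, $l\in\mathbb Z/k$, with $3\leq k\leq3m$ and with every pair $(Q'_l,Q'_{l+1})$ heavy.

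Choose the points $b_l\in Q'_l\cap\Phi^{-1}Q'_{l+1}$ uniformly and independently, and put $a_{l+1}=\Phi(b_l)$. Each $a_l$ and each $b_l$ has density at most $m^2/w$. Define
\[
y_l^j=(I-T_j)a_l+T_jb_l,\qquad T_j=\sum_{j'<j}S_{j'}\qquad(0\leq j\leq L).
\]
As the domain of the step from $y_l^j$ to $y_l^{j+1}$, take $y_l^j+\frac15E_j$ if $Q'_l=Q_0$, and $y_l^j+\frac w5E_j$ otherwise. Both $|y_l^{j+1}-y_l^j|_j$ and $|y_l^j-a_l|_*$ are at most $|b_l-a_l|_*$. So the steps are moves and their domains lie in $U$. Their radii are at least $\Lambda^{-C}$. Two domains with the same time $j$ are disjoint unless
\begin{equation}\label{collision}
y_l^j-y_{l'}^j\in E_j .
\end{equation}

Let $l\neq l'$. As $k\geq3$, we may assume that $l'\neq l-1$, by interchanging $l$ and $l'$ if needed. Then $a_l$, $b_{l'}$ and the pair $(b_l,a_{l'})$ are independent. Given this pair, $y_l^j-y_{l'}^j$ equals $(I-T_j)a_l-T_jb_{l'}$ plus a constant. Since $0\leq T_j\leq I$, the $d$ singular values of the map $(a,b)\mapsto(I-T_j)a-T_jb$ are at least $1/\sqrt2$. So \eqref{collision} has probability at most $C(m^2/w)^2|E_j|$.

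By \eqref{thin}, the probability that \eqref{collision} holds for some $l\neq l'$ and some $j$ is at most $Cm^6w^{-2}G^{-1/2}$. The numbers $m$ and $w$ do not depend on $k_1$, so this is less than one if $k_1$ is large. For a choice of the points $b_l$ with no collision, Lemma \ref{moves} joins the returns from $b_l$ to $a_{l+1}$ into a closed orbit through $V$.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
After a further small move, the closed orbit given by Theorem \ref{thC} does not have $1$ as a multiplier, so it persists. Hence the fields with a closed orbit through $V$ contain an open and dense set. Intersect these sets as $V$ runs through a countable basis of $M$.
\end{proof}

\end{document}
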